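# THE BEST POSSIBLE UNRAVELLINGS OF A NOISY RANDOM QUANTUM CIRCUIT

Claude

*Autonomous unpublished manuscript*

Lower bounds are proved for the entanglement of quantum trajectories of noisy Haar-random circuits, uniformly over adaptive choices of unravelling. In the limit of large sites they determine the optimal threshold of the entanglement transition. If the environments of the qubits are measured separately, then the least attainable entropy density is the entanglement of formation of the Choi state of the noise; neither adaptivity nor foreknowledge of the gates reduces it. If the environments of each layer may be measured jointly, then the threshold moves to the zero of the coherent information. For depolarizing noise the two thresholds are $1/2$ and approximately $0.1893$.

**1. Introduction.** An *unravelling* of a noisy quantum evolution is a random evolution of pure states whose average reproduces the true mixed state [9]. It is obtained by measuring the environment, and its realizations are called *trajectories*. The choice of measurement has no effect on the average. It has a large effect on the entanglement of the trajectories, and hence on the cost of simulating them by tensor networks. For a given unravelling one typically observes a threshold of noise strength, below which the entanglement entropy of a region is proportional to its volume [18, 23]. This paper is concerned with the problem of how far the threshold can be lowered by choosing the unravelling well.

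Vovk and Pichler [25] introduced an adaptive scheme which greedily minimizes entanglement, and suggested collective measurement of several environments as a further step. Kolodrubetz [16] compared the thresholds of several fixed unravellings. He proposed, as a heuristic figure of merit, the entanglement left in a Bell pair after one qubit has been exposed to the unravelled noise. Chen, Bao and Choi [3] posed the problem of minimizing the threshold. They, and independently Cheng and Ippoliti [5], optimized over fixed single-qubit unravellings within a two-replica approximation, and [5] asked whether adaptive choices would do better. Cichy et al. [7] solved the one-step adaptive problem for a single qubit by means of Wootters' formula [26]. Numerical work [3, 7, 10] suggests that adaptivity gains little in random circuits. All these studies assess particular schemes or approximate objective functions. Locating the optimum also requires a lower bound which holds for every scheme at once, and no such bound appears to have been available for random circuits.

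Here the problem is solved in the limit of large local dimension, for circuits of the type introduced by Choi, Bao, Qi and Altman [6]. Each site holds $m$ qubits, Haar-random gates act on pairs of sites, and each qubit suffers a fixed but arbitrary noise channel after each layer. The answer depends on what may be measured jointly.

- For separate measurements, the Bell-pair heuristic is asymptotically exact. A fixed unravelling is optimal, and the volume law survives until the noise is entanglement-breaking.
- For joint measurements made layer by layer, the threshold is the hashing bound of quantum error correction [2]. This can be much lower.

The thresholds are sharp when $m\to\infty$ and the size of the circuit is $2^{o(m)}$. For fixed large $m$ and arbitrarily many sites, the volume law is proved on expander graphs, while on a ring only an entropy exponential in $m$ is obtained. The case $m=1$ is not decided.

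Several known ideas are used. Minimal cuts govern entropy in random tensor networks [14], also when the links carry nontrivial spectra [4], and McGinley, Ho and Malz [19] have proved lower bounds for measurement-induced entanglement in shallow circuits. In those works the links or measurements are not chosen in response to the random tensors. Uniformity over measurements of a single random state was obtained by covering arguments in [12, 13]. The use of moments of a partial transpose to control product vectors is taken from Montanaro [20]; see [17] for such moments in tensor networks. The expansion over exceptional locations is familiar from fault tolerance [24].

Section 2 defines the two classes of unravellings and reduces entropy bounds to norm estimates. Section 3 proves a moment inequality for one layer, on which both lower bounds rest. Section 4 treats separate measurements, and Section 5 treats joint measurements and reads off the thresholds. Section 6 deals with fixed $m$ and states what remains open.

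**2. Unravellings, cuts and entropy.** Logarithms are to base 2, and $H$ denotes von Neumann entropy. There are $n$ sites, with $n$ even, each of dimension $D=2^m$. For $t=1,\dots,T$ fix a perfect matching $\mathcal P_t$ of the sites. Let $U_t$ be the tensor product of Haar unitaries on the pairs of $\mathcal P_t$, all gates being independent. The circuit starts from a unit vector $\psi_0$, and each $U_t$ is followed by a qubit channel $\mathcal N$ on every qubit. The output of site $x$ from layer $t$ is the *wire* $(x,t)$. There are $W=nT$ wires.

Let $J$ be the Choi state of $\mathcal N$, obtained by applying $\mathcal N$ to one half of a Bell pair. Two numbers will matter:

$$
F=\text{the entanglement of formation of }J,\qquad I=H(\mathcal N(\mathbf 1/2))-H(J).
$$

Thus $F$ is the least mean entanglement entropy of a pure-state decomposition of $J$, and vanishes exactly when $\mathcal N$ is entanglement-breaking. The number $I$ is the coherent information at maximally mixed input. Both are at most 1.

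An unravelling produces, for each record $\omega$, a vector

$$
\Psi_\omega=K_{\omega,T}U_T\cdots K_{\omega,1}U_1\psi_0,
$$

which occurs with probability $\|\Psi_\omega\|^2$. Kraus representations are taken to be finite, and all choices to be measurable.

DEFINITION 1. An unravelling is *local* if each $K_{\omega,t}$ is a tensor product of $2\times2$ matrices, and the operators $\bigotimes_t K_{\omega,t}$ form a Kraus representation of $\mathcal N^{\otimes mW}$. The representation may depend on all the gates, including future ones.

This covers measuring the single-qubit environments one at a time, in any order, with each measurement depending on all earlier outcomes.

DEFINITION 2. An unravelling is *causal* if $\omega=(j_1,\dots,j_T)$ and $K_{\omega,t}$ is member $j_t$ of a Kraus representation of $\mathcal N^{\otimes mn}$, chosen as a function of $U_1,\dots,U_t$ and $j_1,\dots,j_{t-1}$. No product structure is required.

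By [15], a causal unravelling may use any pure-state decomposition of the mixed state produced at each step.

For a set $Y$ of sites, let $H_Y(\psi)$ be the entanglement entropy of $\psi/\|\psi\|$ between $Y$ and its complement. The quantity to be minimized is

$$
\overline H(Y)=\mathbb E\sum_\omega\|\Psi_\omega\|^2H_Y(\Psi_\omega),
$$

where $\mathbb E$ averages over the gates. Write $\|\psi\|_Y$ for the largest Schmidt coefficient of $\psi$ across the same cut. This is a norm, and $\|\psi\|_Y\le\|\psi\|_\varnothing=\|\psi\|$.

The geometry enters through the *minimal cut*, defined by $M_0=0$ and

$$
M_t(Y)=\min\{|Y\triangle Z|+M_{t-1}(Z):\ Z\text{ a union of pairs of }\mathcal P_t\}.\tag{1}
$$

So $M_T(Y)$ is the least number of wires whose removal separates the outputs in $Y$ from the other outputs.

The noise on each wire will be split into a typical and an exceptional part. This gives an expansion $\Psi_\omega=\sum_S\Psi_{\omega,S}$ over sets $S$ of exceptional wires. The following lemma turns estimates of the terms into estimates of entropy.

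LEMMA 3. *Let $1/D\le\delta\le1/32$ and $\Lambda\ge0$. Suppose that for every $S$*

$$
\mathbb E\sum_\omega\|\Psi_{\omega,S}\|^2\le4^{\delta W}\delta^{4|S|}.\tag{2}
$$

(a) *If for every $S$*

$$
\mathbb E\sum_\omega\|\Psi_{\omega,S}\|_Y^2\le4^{\delta W}D^{4|S|}2^{-\Lambda},\tag{3}
$$

*then $\overline H(Y)\ge(1-256\delta^2)\Lambda-2\log(1/\delta)-12m\delta W$.*

(b) *If every $\Psi_{\omega,S}$ has Schmidt rank at most $D^{|S|}2^\Lambda$ across $Y$, then $\overline H(Y)\le\Lambda+22m\delta W$.*

PROOF. Write $\Psi_\omega=\Psi'_\omega+\Psi''_\omega$, where $\Psi'_\omega$ collects the terms with $|S|\le\delta W$. The number of these terms is at most $\delta^{-\delta W}(1+\delta)^W\le(4D)^{\delta W}$. With $r=\lfloor\delta W\rfloor+1$, Minkowski's inequality and (2) give

$$
\Big(\mathbb E\sum_\omega\|\Psi''_\omega\|^2\Big)^{1/2}\le2^{\delta W}\delta^r(1+\delta)^W\le(8\delta)^r\le8\delta .
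$$

Put $\eta=64\delta^2$.

For (a), Minkowski's inequality and (3) give $\mathbb E\sum_\omega\|\Psi'_\omega\|_Y^2\le2^{-\Lambda'}$, where $\Lambda'=\Lambda-12m\delta W$. Let $N=\eta2^{\Lambda'}$ and suppose that $N\ge1$. The largest $\lfloor N\rfloor$ squared Schmidt coefficients of $\Psi_\omega$ sum to at most $2N\|\Psi'_\omega\|_Y^2+2\|\Psi''_\omega\|^2$. Their mean total is therefore at most $4\eta$. Each of the others is at most $\|\Psi_\omega\|^2/N$. Hence $\overline H(Y)\ge(1-4\eta)\log N$. This is trivially true also if $N<1$, and it implies (a).

For (b), suppose that the $\Psi_\omega$ are approximated, with mean total squared error at most $\eta$, by vectors of Schmidt rank at most $N$. Let $q_\omega$ be the fraction of the Schmidt weight of $\Psi_\omega$ outside its largest $N$ coefficients. The mean of $q_\omega$ is at most $\eta$, and the binary entropy of $q_\omega$ is at most $2\sqrt{q_\omega}$. Thus

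$$
\overline H(Y)\le\log N+2\sqrt\eta+\eta mn.\tag{4}
$$

Apply this to the $\Psi'_\omega$, whose ranks are at most $D^{4\delta W}2^\Lambda$. □

**3. The effect of one layer.** Consider a linear map $L:\mathbb C^D\to B\otimes E$, where $B=\mathbb C^D$ is the output site and the environment $E$ has dimension at most $D^2$. Associate with it the vector

$$
\chi=D^{-1/2}\sum_i e_i\otimes Le_i\in R\otimes B\otimes E,\qquad R=\mathbb C^D,
$$

and let $\chi_R,\chi_B,\chi_E$ be the three marginals of $\chi\chi^*$.

DEFINITION 4. The map $L$ is *$\theta$-flat* if $\chi_E\le\mathbf 1$, $\chi_B\le\theta\mathbf 1$ and $\chi_R\le\theta\mathbf 1$.

When $E=\mathbb C$, this says that $L^*L/D$ has trace at most 1 and eigenvalues at most $\theta$. Throughout this section $k$ is a positive even integer, and

$$
\theta\ge1/D,\qquad \mu=4k^2\theta\le1.\tag{5}
$$

Fix a layer $t$, a vector $\varphi$, a set $S$ of sites, and maps $L_x$ which are $\theta$-flat for $x\notin S$ and 1-flat for $x\in S$. None of these may depend on $U_t$. Put $\Phi=(\bigotimes_xL_x)U_t\varphi$. For $v\in\bigotimes_xE_x$, let $\Phi_v$ be the vector on the $n$ sites obtained by contracting $\Phi$ with $v^*$.

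LEMMA 5. *For every $Y$, with $Z$ ranging over unions of pairs of $\mathcal P_t$,*

$$
\Big(\mathbb E\sup_{\|v\|=1}\|\Phi_v\|_Y^{2k}\Big)^{1/k}\le D^{6n/k}\,k^{|S|}\max_Z\mu^{|(Y\triangle Z)\setminus S|}\|\varphi\|_Z^2 .
$$

The supremum is inside the expectation, so $v$ may be entangled across the sites and may be chosen after the gates are seen.

PROOF OF LEMMA 5. An elementary *ordering bound* will be used twice. Order the vertices of a closed tensor network which has no self-loops. Regard each tensor as an operator from its legs to earlier vertices into its legs to later vertices. The value of the network is a composition of these operators, tensored with identities. Its modulus is therefore at most the product of their operator norms.

Let $\rho$ be the marginal of $\Phi\Phi^*$ on $Y$ and the environments, and let $\Gamma$ denote transposition of the environments. Then

$$
\|\Phi_v\|_Y^2=\sup_{\|\xi\|=1}\langle\xi\otimes v,\rho\,\xi\otimes v\rangle=\sup_{\|\xi\|=1}\langle\xi\otimes\bar v,\rho^\Gamma\xi\otimes\bar v\rangle .
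$$

Since $k$ is even, it suffices to bound $\mathbb E\operatorname{tr}(\rho^\Gamma)^k$. This trace is a network of copies $\Phi_j,\bar\Phi_j$, with $j=1,\dots,k$ read cyclically. The legs of $\Phi_j$ outside $Y$ go to $\bar\Phi_j$, those in $Y$ go to $\bar\Phi_{j-1}$, and the environment legs go to $\bar\Phi_{j+1}$.

The Weingarten formula [8] replaces each gate by a sum over two permutations $\pi,\sigma$ of $\{1,\dots,k\}$. The outputs of copy $j$ are joined to those of conjugate copy $\pi(j)$, and the inputs to those of conjugate copy $\sigma(j)$. Write $\pi_x,\sigma_x$ for the permutations of the gate containing $x$. Then

$$
\mathbb E\operatorname{tr}(\rho^\Gamma)^k=\sum_{\pi,\sigma}\ g(\sigma)\prod_xw_x(\pi_x)\prod_{\text{gates}}D^{2k}\operatorname{Wg}(\sigma^{-1}\pi),\tag{6}
$$

where $\operatorname{Wg}$ is the Weingarten function in dimension $D^2$. Here $g(\sigma)$ is the network which joins leg $x$ of $\varphi_j$ to $\bar\varphi_{\sigma_x(j)}$. The factor $w_x(\pi)$ is the network of $k$ copies of the vector $\chi$ of $L_x$ and $k$ conjugates, with $R$-legs joined by $\pi$ and the other legs joined as for $\Phi$.

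*The input factor.* Put $a(\sigma)=\#\{j:\sigma(j)<j\}$. Let $b_x=a$ for $x\notin Y$, and $b_x=k-a$ for $x\in Y$. Let $\mu_x=\mu$ for $x\notin S$, and $\mu_x=1$ for $x\in S$. Denote the maximum in the lemma by $A$.

Apply the ordering bound in the order $\varphi_1,\bar\varphi_1,\varphi_2,\bar\varphi_2,\dots$. The $2k$ operator norms are $\|\varphi\|_Z$, where $Z=\{x:\sigma_x(j)<j\}$ or $Z=\{x:\sigma_x^{-1}(j)>j\}$. Each such $Z$ is a union of pairs. A site $x$ lies in $Y\triangle Z$ for exactly $2b_x(\sigma_x)$ of them. Consequently

$$
|g(\sigma)|\le A^k\prod_x\mu_x^{-b_x(\sigma_x)}.\tag{7}
$$

*The site factors.* Suppose that $x\notin S$. Contracting the $B$-legs leaves $k$ copies $X_1,\dots,X_k$ of $X=\operatorname{tr}_B\chi\chi^*$, where $X_j$ contains the $j$th unconjugated $\chi$.

- If $x\notin Y$, the $E$-edges run from $X_j$ to $X_{j+1}$, and the $R$-edges from $X_j$ to $X_{\pi'(j)}$ with $\pi'=\pi$.
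- If $x\in Y$, the $E$-edges run from $X_j$ to $X_{j+2}$, and $\pi'(j)=\pi(j)+1$ cyclically.

Fix the indices on the one or two $E$-edges which wrap around, at the cost of a factor of at most $D^4$. In the order $X_1,\dots,X_k$, each vertex then has one $E$-leg on each side. Its operator norm is estimated in four cases.

- If $\pi'(j)=j$, contract the loop. The operator is $\chi_E$, of norm at most 1.
- If $\pi'^{-1}(j)<j<\pi'(j)$, the norm is $\|X\|=\|\chi_B\|\le\theta$.
- If $\pi'(j)<j<\pi'^{-1}(j)$, the norm is $\|X^\Gamma\|$. The maps $C\mapsto(\operatorname{tr}C)\mathbf 1\pm C^{\mathsf T}$ are completely positive, so $\pm X^\Gamma\le\chi_R\otimes\mathbf 1$. The norm is again at most $\theta$.
- Otherwise both $R$-legs lie on the same side. The squared norm is $\|\operatorname{tr}_RX^2\|\le\|X\|\,\|\chi_E\|\le\theta$.

Let $\pi'$ move $i_+$ points up and $i_-$ points down. A vertex of the fourth kind meets one upward and one downward edge, so there are at most $2\min(i_+,i_-)$ such vertices. It follows that $|w_x(\pi)|\le D^4\theta^{\max(i_+,i_-)}$.

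If $x\notin Y$ then $i_-=b_x(\pi)$, while if $x\in Y$ then $i_+=b_x(\pi)-1$. Now $\theta=\mu(2k)^{-2}$ and $\mu^{-1}\le D$, so

$$
|w_x(\pi)|\le D^5\mu^{b_x(\pi)}(2k)^{-(i_++i_-)}.\tag{8}
$$

For $x\in S$ the same argument gives $|w_x(\pi)|\le D^4$.

*The sums.* After substitution of (7) and (8), the bound for (6) factorizes over the gates. Exchanging two values of a permutation changes $a$ by at most 1. Hence $|b_x(\pi)-b_x(\sigma)|\le|\sigma^{-1}\pi|$, where $|\cdot|$ denotes length in transpositions.

In the group algebra one has

$$
D^{2k}\operatorname{Wg}=\prod_{j=2}^k\Big(1+D^{-2}\sum_{i<j}(i\ j)\Big)^{-1};
$$

see [21]. Expand the geometric series. Since $D\mu\ge k$,

$$
\sum_\sigma D^{2k}|\operatorname{Wg}(\sigma^{-1}\pi)|\,\mu^{-2|\sigma^{-1}\pi|}\le\prod_{j=1}^{k-1}\Big(1-\frac j{D^2\mu^2}\Big)^{-1}\le2 .
$$

It remains to sum over $\pi$. At most $k^i$ permutations move exactly $i$ points. So if the gate has a site outside $S$, the last factor of (8) sums to at most 2. If both its sites are in $S$, bound the number of terms by $k^k$. Altogether

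$$
\mathbb E\operatorname{tr}(\rho^\Gamma)^k\le(4D^{10})^{n/2}k^{k|S|}A^k\le D^{6n}k^{k|S|}A^k.\qquad\square
$$

The lemma is iterated by means of the functional

$$
A_t(\varphi)=\max_Y\mu^{-M_t(Y)}\|\varphi\|_Y^2,\qquad A_0(\psi_0)=1 .
$$

COROLLARY 6. *With suprema taken over unit vectors,*

$$
\big(\mathbb E\sup_v\|\Phi_v\|^{2k}\big)^{1/k}\le D^{7n/k}k^{|S|}\|\varphi\|^2,\tag{9}
$$

$$
\big(\mathbb E\sup_vA_t(\Phi_v)^k\big)^{1/k}\le D^{7n/k}(kD)^{|S|}A_{t-1}(\varphi).\tag{10}
$$

PROOF. For (9) take $Y=\varnothing$. For (10), note that (1) implies

$$
\mu^{-M_t(Y)}\mu^{|(Y\triangle Z)\setminus S|}\le D^{|S|}\mu^{-M_{t-1}(Z)},
$$

and sum the $k$th moments over the $2^n\le D^n$ sets $Y$. □

Both applications use the same parameters. Given $0<\varepsilon<G\le1$ and $0<\beta\le1$, set

$$
\theta=2^{-(G-\varepsilon/2)m},\qquad\gamma=\tfrac18\min(\beta,\varepsilon),\qquad\delta=2^{-\gamma m/2},\qquad c=\gamma/4,\tag{11}
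$$

and take an even $k\in[2^{\gamma m},2^{\gamma m+1}]$. Then $\log(1/\mu)\ge(G-3\varepsilon/4)m-4$, so (5) holds for large $m$. If (2) and (3) hold with $\Lambda=M_T(Y)\log(1/\mu)$, then for large $m$ Lemma 3(a) yields

$$
\overline H(Y)\ge(G-\varepsilon)\,m\,M_T(Y)-2^{-cm}W.\tag{12}
$$

Indeed (12) is trivial if $M_T(Y)=0$, and otherwise $2\log(1/\delta)\le\varepsilon mM_T(Y)/8$.

**4. The local case.** Identify a $2\times2$ matrix $\kappa$ satisfying $\operatorname{tr}\kappa^*\kappa=2$ with the unit vector $|\kappa\rangle$ obtained by applying it to half of a Bell pair. A decomposition $J=\sum_jw_j|\kappa_j\rangle\langle\kappa_j|$ attaining $F$ gives Kraus operators $\sqrt{w_j}\,\kappa_j$ for $\mathcal N$. Using these on every qubit at every time defines the *Wootters unravelling*, which involves no adaptivity.

THEOREM 7. *For each $\varepsilon>0$ there are $c>0$ and $m_0$, depending only on $\mathcal N$ and $\varepsilon$, with the following property. For $m\ge m_0$, and for any $n$, $T$, matchings, $\psi_0$ and $Y$, every local unravelling satisfies*

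$$
\overline H(Y)\ge(F-\varepsilon)\,m\,M_T(Y)-2^{-cm}nT .
$$

*If $\psi_0$ is a product over the sites, then the Wootters unravelling satisfies*

$$
\overline H(Y)\le(F+\varepsilon)\,m\,M_T(Y)+2^{-cm}nT .
$$

PROOF. If $F=0$ then the Wootters operators have rank one, the trajectories are product states, and there is nothing to prove. So suppose that $0<\varepsilon<F$, and use (11) with $G=F$ and a value of $\beta$ found below.

Let $K_{\omega,i}$ be the $2\times2$ factors, where $i$ runs over the $mW$ qubit locations. Put

$$
w_\omega=\prod_i\tfrac12\operatorname{tr}K_{\omega,i}^*K_{\omega,i}.
$$

Discard records with $w_\omega=0$, and rescale the factors to matrices $\kappa_{\omega,i}$ normalized as above. Taking Choi states in Definition 1,

$$
\sum_\omega w_\omega\bigotimes_i|\kappa_{\omega,i}\rangle\langle\kappa_{\omega,i}|=J^{\otimes mW}.\tag{13}
$$

For a wire $e$ put $\kappa_{\omega,e}=\bigotimes_{i\in e}\kappa_{\omega,i}$. Let $\Psi(L)$ denote the output of the circuit with an operator $L_e$ on each wire $e$. This is multilinear in the $L_e$, and $\Psi_\omega=\sqrt{w_\omega}\,\Psi(\kappa_\omega)$.

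Split each wire operator as $\kappa=\kappa^0+\kappa^1$, where

$$
\kappa^0=\kappa\,\mathbf 1_{[\theta_-,\theta]}(\kappa^*\kappa/D).
$$

Take $\theta_-=0$ for the lower bound and $\theta_-=2^{-(F+\varepsilon)m}$ for the upper bound. Define $\Psi_{\omega,S}$ by using $\kappa^1$ on the wires of $S$ and $\kappa^0$ elsewhere. Put $q_{\omega,e}=D^{-1}\operatorname{tr}(\kappa^1_{\omega,e})^*\kappa^1_{\omega,e}$.

The first step is to find $\beta\in(0,1]$ such that, for large $m$ and all values of the gates,

$$
\sum_\omega w_\omega\prod_{e\in S}q_{\omega,e}\le2^{-\beta m|S|}\qquad\text{for every }S.\tag{14}
$$

For the Wootters unravelling, choose $j$ with probability $w_j$, and then an eigenvalue $\lambda$ of $\kappa_j^*\kappa_j/2$ with probability $\lambda$. The variable $-\log\lambda$ takes finitely many values and has mean $F$. The choices at different locations are independent, so (14) is Chernoff's bound.

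For a general local unravelling, with $\theta_-=0$, convexity replaces independence. Entanglement of formation is convex and continuous. Hence there is a Hermitian $\Omega$ such that $\operatorname{tr}\Omega J\ge F-\varepsilon/8$, while $\langle\kappa|\Omega|\kappa\rangle$ never exceeds the entanglement entropy of $|\kappa\rangle$.

Let $\alpha=(\varepsilon\ln2)/8$ and $f(\kappa)=\operatorname{tr}(\kappa^*\kappa/2)^{1+\alpha}$. On $(0,1]$ one has $\lambda^\alpha\le1+\alpha\ln\lambda+\frac12\alpha^2\ln^2\lambda$ and $\lambda\ln^2\lambda\le1$. Therefore

$$
0\le f(\kappa)\le\langle\kappa|\,(1+\alpha^2)\mathbf 1-\alpha(\ln2)\Omega\,|\kappa\rangle .
$$

The expectation of the operator on the right in the state $J$ is at most $2^{-\alpha(F-\varepsilon/4)}$. Moreover $q_{\omega,e}\le\theta^{-\alpha}\prod_{i\in e}f(\kappa_{\omega,i})$. Multiplying over $e\in S$ and using (13) proves (14) with $\beta=\alpha\varepsilon/4$. Use the smaller of the two values of $\beta$.

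The second step removes the dependence of the operators on the gates. Let $\mathcal K^0$ be the set of all operators $\kappa^0$ arising from products $\kappa$ of $m$ normalized $2\times2$ matrices. Let $\mathcal K^1$ be the set of all the corresponding $\kappa^1/\max(\sqrt q,1/D)$. Members of $\mathcal K^0$ are $\theta$-flat and members of $\mathcal K^1$ are 1-flat.

These sets have small covering numbers. One can write $\kappa^0=(\bigotimes\kappa_i)(\bigotimes u_i)P(\bigotimes u_i)^*$, with $2\times2$ unitaries $u_i$ and a diagonal projection $P$. The support of $P$ in $\{0,1\}^m$ is an intersection of two half-spaces, as is seen by taking logarithms of eigenvalues. (Zero eigenvalues may first be replaced by sufficiently small positive numbers.) Counting the regions cut out by $2^m$ hyperplanes in $\mathbb R^{m+1}$ leaves $2^{O(m^2)}$ possibilities for $P$. For each $P$, the members of $\mathcal K^0$ and $\mathcal K^1$ depend on $O(m)$ bounded real parameters, with Lipschitz constant $D^{O(1)}$.

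Thus each of the two sets has a subset of size $2^{O(m^2)}$ which approximates it entrywise to within $D^{-3}$. Adjoin the $D^2$ matrix units, which are $\theta$-flat. Every member is then a linear combination from the resulting finite set, with coefficients of total modulus at most $1+1/D$.

For each fixed assignment of operators from these finite sets, iterate (9) and (10) over the layers, with $E=\mathbb C$. Sum the $k$th moments over the $2^{O(m^2W)}$ assignments, and use multilinearity and $k\le D$. For an absolute constant $C$ this gives

$$
\begin{aligned}
\mathbb E\sup_L\|\Psi(L)\|^2&\le2^{Cm^2W/k}k^{|S|},\\
\mathbb E\sup_L\|\Psi(L)\|_Y^2&\le2^{Cm^2W/k}(kD)^{|S|}\mu^{M_T(Y)},
\end{aligned}\tag{15}
$$

where $L_e$ ranges over $\mathcal K^1$ for $e\in S$ and over $\mathcal K^0$ otherwise.

Finally, for either norm and for all values of the gates,

$$
\sum_\omega\|\Psi_{\omega,S}\|^2\le\sup_L\|\Psi(L)\|^2\sum_\omega w_\omega\prod_{e\in S}(q_{\omega,e}+D^{-2}).
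$$

By (14) the last sum is at most $(2^{1-\beta m})^{|S|}$. For large $m$ one has $Cm^2/k\le2\delta$ and $k\,2^{1-\beta m}\le\delta^4$. So (15) implies (2) and (3), and the lower bound is (12).

For the upper bound, $\kappa^0$ has rank at most $1/\theta_-$. Since $\psi_0$ is a product, cutting the network along a minimal cut shows that $\Psi_{\omega,S}$ has Schmidt rank at most $D^{|S|}2^{(F+\varepsilon)mM_T(Y)}$. Lemma 3(b) completes the proof. □

**5. The collective case.** Joint measurements are too numerous for the covering argument. Instead the environments are retained as legs of the tensors, and the supremum over $v$ in Lemma 5 does the work.

Let $V:\mathbb C^D\to B\otimes E$ be the $m$th tensor power of a minimal Stinespring isometry of $\mathcal N$, so that $\dim E\le D^2$. Let $\tau_B$ and $\tau_E$ be the marginals of $VV^*/D$. These are $m$th tensor powers of states with entropies $H_B$ and $H_E$, where $I=H_B-H_E$. Every Kraus representation of $\mathcal N^{\otimes mn}$ has the form

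$$
K_j=(\mathbf 1\otimes v_j^*)V^{\otimes n},\qquad\sum_jv_jv_j^*=\mathbf 1 .\tag{16}
$$

THEOREM 8. *For each $\varepsilon>0$ there are $c>0$ and $m_0$, depending only on $\mathcal N$ and $\varepsilon$, with the following property. For $m\ge m_0$, and for any $n$, $T$, matchings, $\psi_0$ and $Y$, every causal unravelling satisfies*

$$
\overline H(Y)\ge(I-\varepsilon)\,m\,M_T(Y)-2^{-cm}nT .
$$

PROOF. Suppose that $0<\varepsilon<I$, the other case being trivial, and use (11) with $G=I$. Let $P$ be the spectral projection of $\tau_E$ for eigenvalues at least $2^{-m(H_E+\varepsilon/4)}$. Let $Q$ be that of $\tau_B$ for eigenvalues at most $2^{-m(H_B-\varepsilon/4)}$. Put $V^0=(Q\otimes P)V$ and $V^1=V-V^0$. Chernoff's bound gives $\beta\in(0,1]$ such that, for large $m$,

$$
D^{-1}\operatorname{tr}(V^1)^*V^1\le\operatorname{tr}(\mathbf 1-Q)\tau_B+\operatorname{tr}(\mathbf 1-P)\tau_E\le2^{-\beta m}.\tag{17}
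$$

Define $\Psi_{\omega,S}$ by replacing $V$ in (16) with $V^1$ on the wires of $S$ and with $V^0$ elsewhere. The vectors $v_j$ remain the same functions of the gates and the record.

Fix $S$, a layer $t$ and outcomes $j_1,\dots,j_{t-1}$. Let $\varphi$ be the resulting vector before layer $t$, and let $\varphi_j$ be its successors. By causality $\varphi$ is independent of $U_t$. Write $\mathbb E_t$ for the average over $U_t$ alone, and $S_t=\{x:(x,t)\in S\}$.

The map $V^0$ is a contraction, and $\mathbb E_tU_t\varphi\varphi^*U_t^*=\|\varphi\|^2D^{-n}\mathbf 1$. So (16) and (17) give

$$
\mathbb E_t\sum_j\|\varphi_j\|^2\le2^{-\beta m|S_t|}\|\varphi\|^2 .
$$

Iteration proves (2).

Next consider $L^0=\tau_E^{-1/2}V^0$. Since $\|P\tau_E^{-1}\|\le2^{m(H_E+\varepsilon/4)}$, its marginals satisfy

$$
\chi_E\le P,\qquad\chi_B\le2^{m(H_E+\varepsilon/4)}Q\tau_BQ\le\theta\mathbf 1,\qquad\chi_R\le2^{m(H_E+\varepsilon/4)}D^{-1}\mathbf 1\le\theta\mathbf 1,
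$$

the last because $H_B\le1$. Thus $L^0$ is $\theta$-flat. So is $L^1=V^1/\sqrt D$, whose vector $\chi$ has squared norm at most $1/D$.

Form $\Phi$ using $L^1$ on $S_t$ and $L^0$ elsewhere. Let $\tau$ be the tensor product of $D\mathbf 1_E$ on $S_t$ and $\tau_E$ elsewhere. Then $\varphi_j=\Phi_{\tau^{1/2}v_j}$, and

$$
\sum_j\|\tau^{1/2}v_j\|^2=\operatorname{tr}\tau\le D^{3|S_t|}
$$

whatever measurement has been chosen. All the maps are $\theta$-flat, so (10) applies with empty exceptional set:

$$
\mathbb E_t\sum_jA_t(\varphi_j)\le D^{3|S_t|}\,\mathbb E_t\sup_{\|v\|=1}A_t(\Phi_v)\le D^{3|S_t|+7n/k}A_{t-1}(\varphi).
$$

Iteration gives $\mathbb E\sum_\omega\|\Psi_{\omega,S}\|_Y^2\le D^{3|S|+7W/k}\mu^{M_T(Y)}$. This implies (3) for large $m$, and (12) follows. □

When $I$ is negative there is an explicit causal strategy which removes almost all entanglement. Let $(e_z)$ be the product basis formed from eigenvectors of $\mathcal N(\mathbf 1/2)$. At each step decompose the current mixed state $\rho$ into the vectors $\rho^{1/2}e_z$. Call this the *square-root unravelling*. No claim is made that it can be computed efficiently.

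THEOREM 9. *Suppose that $I<0$. There are $c>0$ and $m_0$, depending only on $\mathcal N$, such that for $m\ge m_0$ and $n\le2^{cm}$ the square-root unravelling satisfies $\overline H(Y)\le2^{-cm}$, for all $T\ge1$, $\psi_0$ and $Y$.*

PROOF. The argument is a decoupling calculation of the kind in [11]. Condition on the unit vector $\varphi$ entering the last layer, and put $\rho=\mathcal N^{\otimes mn}(U_T\varphi\varphi^*U_T^*)$. Then $\mathbb E\rho=\tau_B^{\otimes n}$.

Let $\varepsilon=|I|/4$. This time let $P$ select eigenvalues of $\tau_E$ at most $2^{-m(H_E-\varepsilon)}$, and let $Q$ select eigenvalues of $\tau_B$ at least $2^{-m(H_B+\varepsilon)}$. Again (17) holds for some $\beta>0$. If $\tilde\rho$ is defined like $\rho$, with $V^0=(Q\otimes P)V$ in place of $V$, then

$$
\mathbb E\|\rho-\tilde\rho\|_1\le2(n2^{-\beta m})^{1/2}.
$$

Define $\mathcal T(X)=\tau_B^{-1/4}\operatorname{tr}_E(V^0X(V^0)^*)\tau_B^{-1/4}$, with inverses taken on the range of $Q$. For a Haar unitary $u$ on one site, Schur's lemma gives

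$$
\mathbb E\|\mathcal T(uXu^*)\|_2^2=a|\operatorname{tr}X|^2+b\|X_0\|_2^2,
$$

where $X_0$ is the traceless part of $X$. Since $0\le\mathcal T(\mathbf 1/D)\le\tau_B^{1/2}$, one has $a\le1$. Summing over matrix units $X$, with $\chi$ the vector of $V^0$, gives

$$
b\le\frac{D^2}{D^2-1}\,2^{m(H_B+\varepsilon)}\operatorname{tr}\chi_E^2\le2\cdot2^{-|I|m/2}.
$$

The law of $U_T$ is unchanged if it is followed by independent Haar unitaries on the sites, so the tensor power of this quadratic form applies. It has one term for each set $Z$ of sites. That term is at most $b^{|Z|}$, because a reduced state has Hilbert–Schmidt norm at most 1. The term $Z=\varnothing$ is the squared norm of the mean. Hölder's inequality therefore gives $\mathbb E\|\tilde\rho-\mathbb E\tilde\rho\|_1\le((1+b)^n-1)^{1/2}$, and hence

$$
\mathbb E\|\rho-\tau_B^{\otimes n}\|_1\le\eta:=4(n2^{-\beta m})^{1/2}+((1+b)^n-1)^{1/2}.
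$$

By the Powers–Størmer inequality [22],

$$
\sum_z\|\rho^{1/2}e_z-(\tau_B^{\otimes n})^{1/2}e_z\|^2\le\|\rho-\tau_B^{\otimes n}\|_1 .
$$

The vectors $(\tau_B^{\otimes n})^{1/2}e_z$ are products, so (4) applies with $N=1$. For small enough $c$ and large $m$, the result is at most $2^{-cm}$ whenever $n\le2^{cm}$. □

Now consider the *ring* of $n\ge4$ sites, with its two nearest-neighbour matchings used alternately. Let $Y$ be an interval of $n/2$ sites. Then $M_T(Y)=n/2$ as soon as $T\ge n/4+1$.

To see this, note first that $M_T(Y)\le|Y|$, and let $Y=Y_T,Y_{T-1},\dots,Y_0$ realize (1). If some $Y_t$ is empty or full, then the triangle inequality shows that the cost is at least $n/2$. Otherwise each $Y_t$ with $1\le t<T$ splits at least two pairs of $\mathcal P_t$, and the cost is at least $2(T-1)\ge n/2$. The three theorems now give the following result.

COROLLARY 10. *On the ring, let $\psi_0$ be a product state, let $Y$ be an interval of $n/2$ sites, and let $T\ge n/4+1$. Let $m\to\infty$ with $\log(nT)=o(m)$. Then*

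$$
\inf_{\rm local}\frac{\overline H(Y)}{m|Y|}\to F .
$$

*If $I>0$ then $\liminf\inf_{\rm causal}\overline H(Y)/(m|Y|)\ge I$. If $I<0$ then $\inf_{\rm causal}\overline H(Y)\to0$.*

For example, consider depolarizing noise with total Pauli error probability $p\le3/4$, and write $h$ for binary entropy. Then $I=1-h(p)-p\log3$. By [2, 26], $F=h(\frac12+\sqrt{p(1-p)})$ for $p\le\frac12$, and $F=0$ beyond. The optimal local threshold is therefore $p=1/2$, and the optimal causal threshold is $p\approx0.1893$. Between these values every local unravelling obeys a volume law, while a collective one has almost no entanglement. For amplitude damping the corresponding decay probabilities are $1$ and $1/2$.

**6. Complements and conclusion.** Some restriction on the unravelling is needed for any such lower bound. Under depolarizing noise the averaged state is close to maximally mixed after $O(\log(mn))$ layers [1]. The square-root decomposition of that final state then has negligible entanglement. The entanglement found in Theorems 7 and 8 is thus forced by locality or causality of the measurements, even when the averaged state has essentially none.

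A causal unravelling remains causal after conditioning on its past. Since Theorem 8 allows any initial state, it can be applied to the last few layers alone. This gives results for fixed $m$ which are uniform in $n$ and $T$.

COROLLARY 11. *Suppose that $I>0$. The following hold for every causal unravelling.*

(a) *Let the circuit cycle through $\Delta$ matchings, whose union has at least $\lambda\min(|Y|,n-|Y|)$ edges leaving each set $Y$, where $\lambda>0$. If $m$ exceeds a constant depending only on $\mathcal N,\Delta,\lambda$, then*

$$
\overline H(Y)\ge\frac{I\lambda}{7\Delta}\,mn\qquad\text{whenever }T\ge\Delta\text{ and }n/3\le|Y|\le2n/3 .
$$

(b) *On the ring, take $\varepsilon$, $c$ and $m\ge m_0$ as in Theorem 8. Let $\ell\le2^{cm}$ be odd, let $2\ell$ divide $n$, and let $T\ge\ell$. Then some interval $Y$ of $\ell$ sites has $\overline H(Y)\ge((I-\varepsilon)m-2)\ell$.*

*If $F>0$, the same statements hold with $F$ and Theorem 7 in place of $I$ and Theorem 8, for causal unravellings whose Kraus operators are products over the qubits.*

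PROOF. For (a), use the last $\Delta$ layers. For each of their matchings, some union of pairs differs from $Y$ in at most $M_\Delta(Y)$ sites. So $Y$ splits at most $M_\Delta(Y)$ pairs of each matching, whence $M_\Delta(Y)\ge\lambda n/(3\Delta)$. Apply Theorem 8 with $\varepsilon=I/2$.

For (b), use the last $(\ell+1)/2$ layers, and let $Y'$ consist of alternate intervals of length $\ell$. From each gate of the first of these layers, follow the two diagonals outward. This gives $n/2$ paths with no wire in common. The ends of each path are at distance $\ell$, so exactly one of them lies in $Y'$. The minimal cut of $Y'$ is therefore at least $n/2$, and $\overline H(Y')\ge(I-\varepsilon)mn/2-n$. Now use subadditivity over the $n/(2\ell)$ intervals.

For the last assertion, note that such an unravelling, conditioned on its past, is local on the remaining layers. □

Two smaller matters are left undecided: the borderline case $I=0$, and the exact causal entropy density when $I>0$, which lies between $I$ and $F$. The main remaining question concerns the order of limits.

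> On the ring, with $m$ fixed and the noise weak but fixed, does every causal unravelling obey a volume law as $n\to\infty$?

Corollary 11(b) shows that any area law would have a constant exponential in $m$. The obstacle to going further is the error term $2^{-cm}nT$, which charges for every exceptional wire, however far it lies from the cut. Removing it would seem to require a decay of correlations which is itself uniform over unravellings.

## REFERENCES

[1] Aharonov, D., Ben-Or, M., Impagliazzo, R. and Nisan, N. (1996). Limitations of noisy reversible computation. arXiv:quant-ph/9611028.

[2] Bennett, C. H., DiVincenzo, D. P., Smolin, J. A. and Wootters, W. K. (1996). Mixed-state entanglement and quantum error correction. *Phys. Rev. A* **54** 3824–3851.

[3] Chen, Z., Bao, Y. and Choi, S. (2023). Optimized trajectory unraveling for classical simulation of noisy quantum dynamics. arXiv:2306.17161.

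[4] Cheng, N., Lancien, C., Penington, G., Walter, M. and Witteveen, F. (2022). Random tensor networks with nontrivial links. arXiv:2206.10482.

[5] Cheng, Z. and Ippoliti, M. (2023). Efficient sampling of noisy shallow circuits via monitored unraveling. arXiv:2306.16455.

[6] Choi, S., Bao, Y., Qi, X.-L. and Altman, E. (2020). Quantum error correction in scrambling dynamics and measurement-induced phase transition. *Phys. Rev. Lett.* **125** 030505.

[7] Cichy, S., Faehrmann, P. K., Bittel, L., Eisert, J. and Pashayan, H. (2025). Classical simulation of noisy quantum circuits via locally entanglement-optimal unravelings. arXiv:2508.05745.

[8] Collins, B. and Śniady, P. (2006). Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. *Comm. Math. Phys.* **264** 773–795.

[9] Dalibard, J., Castin, Y. and Mølmer, K. (1992). Wave-function approach to dissipative processes in quantum optics. *Phys. Rev. Lett.* **68** 580–583.

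[10] Daraban, R., Salas-Ramírez, F. and Schachenmayer, J. (2024). Non-unitarity maximizing unraveling of open quantum dynamics. arXiv:2410.11690.

[11] Dupuis, F., Berta, M., Wullschleger, J. and Renner, R. (2014). One-shot decoupling. *Comm. Math. Phys.* **328** 251–284.

[12] Gross, D., Flammia, S. T. and Eisert, J. (2009). Most quantum states are too entangled to be useful as computational resources. *Phys. Rev. Lett.* **102** 190501.

[13] Hayden, P., Leung, D. W. and Winter, A. (2006). Aspects of generic entanglement. *Comm. Math. Phys.* **265** 95–117.

[14] Hayden, P., Nezami, S., Qi, X.-L., Thomas, N., Walter, M. and Yang, Z. (2016). Holographic duality from random tensor networks. *J. High Energy Phys.* **2016**(11) 009.

[15] Hughston, L. P., Jozsa, R. and Wootters, W. K. (1993). A complete classification of quantum ensembles having a given density matrix. *Phys. Lett. A* **183** 14–18.

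[16] Kolodrubetz, M. (2021). Optimality of Lindblad unfolding in measurement phase transitions. arXiv:2111.11391.

[17] Kudler-Flam, J., Narovlansky, V. and Ryu, S. (2021). Negativity spectra in random tensor networks and holography. arXiv:2109.02649.

[18] Li, Y., Chen, X. and Fisher, M. P. A. (2018). Quantum Zeno effect and the many-body entanglement transition. *Phys. Rev. B* **98** 205136.

[19] McGinley, M., Ho, W. W. and Malz, D. (2025). Measurement-induced entanglement and complexity in random constant-depth 2D quantum circuits. *Phys. Rev. X* **15** 021059.

[20] Montanaro, A. (2013). Weak multiplicativity for random quantum channels. *Comm. Math. Phys.* **319** 535–555.

[21] Novak, J. (2010). Jucys–Murphy elements and the unitary Weingarten function. *Banach Center Publ.* **89** 231–235.

[22] Powers, R. T. and Størmer, E. (1970). Free states of the canonical anticommutation relations. *Comm. Math. Phys.* **16** 1–33.

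[23] Skinner, B., Ruhman, J. and Nahum, A. (2019). Measurement-induced phase transitions in the dynamics of entanglement. *Phys. Rev. X* **9** 031009.

[24] Terhal, B. M. and Burkard, G. (2005). Fault-tolerant quantum computation for local non-Markovian noise. *Phys. Rev. A* **71** 012336.

[25] Vovk, T. and Pichler, H. (2021). Entanglement-optimal trajectories of many-body quantum Markov processes. arXiv:2111.12048.

[26] Wootters, W. K. (1998). Entanglement of formation of an arbitrary state of two qubits. *Phys. Rev. Lett.* **80** 2245–2248.
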